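# Long-Time Consistency of Particle Filters for Deterministic Chaotic Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle filters approximate the conditional law of a hidden state given noisy observations. When the dynamics are deterministic the particles collapse, and it is common practice to keep them apart with artificial noise. This paper proves that the resulting algorithm recovers the Bayesian filter of the noise-free dynamics over an infinite time horizon, as the artificial noise decreases and the ensemble grows. We assume a squeezing property, detectable observations, and a signal law that satisfies Pesin's entropy formula. We do not assume hyperbolicity, mixing, or small observation noise. All hypotheses hold for the partially observed Lorenz-63 attractor. The ensemble size does not depend on the state dimension, and the forecast model may be a surrogate. Examples show that neither detectability nor the entropy formula can be dropped.

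## 1. Introduction

Bayesian filtering seeks the conditional distribution of the state of a dynamical system given the data collected so far. Particle filters are the standard tool when this distribution is far from Gaussian, and their error is known to stay bounded in time if the signal is sufficiently random. Many models in data assimilation, however, are deterministic and chaotic. Resampling then leaves only copies of a single particle, which ignores all later data. The usual remedy is to perturb each particle at each step, a device known as roughening, jitter, or additive inflation [12, 13, 23]. On a fixed time interval, small perturbations do little harm. Over long times the dynamics amplify them, and it has remained open whether the algorithm still approximates the filter of the original system. This paper shows that it does for detectable systems whose statistics satisfy Pesin's entropy formula, as Sinai–Ruelle–Bowen (SRB) measures do.

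We also allow the particles to be propagated by a surrogate, such as a numerical integrator or a learned emulator. A surrogate need not reproduce long trajectories or the invariant measure of the system. We show that it suffices for its one-step error to be small compared with the inflation, provided it retains the Lipschitz and squeezing bounds of the true model.

### 1.1. Related work

**Filter accuracy.** Our starting point is the analysis of ensemble Kalman filters by Sanz-Alonso and Waniorek [25], which builds on [15, 24]. They inflate the ensemble only in the range of a finite-rank projection, and let a squeezing property control the remaining directions. They then compare the finite ensemble with a mean-field filter, and require only one-step accuracy of surrogates. We take all of these ideas from their paper. Their inflation is large relative to the observation noise, and their conclusion is that the ensemble mean tracks the signal. We send the inflation to zero and recover the whole posterior. For recent time-uniform approximation results for ensemble Kalman filters, see [5, 10]. Those algorithms are in general biased for nonlinear models.

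**Particle filters.** Time-uniform convergence was proved under mixing conditions in [9] and, including regularized filters, in [21]. Weaker hypotheses give time-averaged consistency [29] and control of asymptotic variances [11, 31]. Ergodicity and accuracy at a fixed ensemble size are studied in [18]. These works rely on randomness in the signal, so they do not compare an inflated model with a deterministic one. The perturbation theory of [8] gives time-uniform bounds in total variation. Such bounds cannot hold here: for a dissipative system inflated in every direction, the two filters are mutually singular. To our knowledge, no long-time consistency theorem was available for the inflated particle filter with a deterministic chaotic signal.

**Deterministic signals and small noise.** Stability of the exact filter with respect to its prior is known for expanding and uniformly hyperbolic maps [4, 22]. Without observations, our question becomes that of stochastic stability, where the role of the entropy formula is classical [7, 19]. The difference between the sum of positive Lyapunov exponents and the entropy appears as a large deviation rate in [32]. That this sum measures a cost of stabilization is a form of Bode's integral [16]. We also borrow the use of relative entropy of observation laws from [6], and the passage from predicted observations to filters from [28]. The coupling in Section 4 follows [14]; related Feynman–Kac estimates appear in [17].

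### 1.2. Main contributions and outline

- Section 2 states the results. Theorem 2.2 gives long-time consistency. Theorem 2.9 extends it to surrogates and bounds the error for an arbitrary invariant measure.
- Section 3 studies a mean-field filter. Its main result, Theorem 3.3, bounds the relative entropy rate between the true and inflated observation processes by the defect in Pesin's formula.
- Section 4 proves a time-uniform, dimension-free bound on the sampling error and completes the proofs.
- Section 5 shows that two of the hypotheses cannot be removed, and Section 6 concludes.

## 2. Main results

### 2.1. Long-time consistency of particle filters

#### 2.1.1. Set-up

Let $\mathcal H$ be a separable Hilbert space. The signal and the observations are
$$u_j=\Psi(u_{j-1}),\qquad y_j=G(u_j)+\eta_j,\qquad j\ge1. \tag{2.1}$$
The map $G:\mathcal H\to\mathbb R^{d_y}$ is Lipschitz. The errors $\eta_j$ are i.i.d. $\mathcal N(0,R)$ and independent of $u_0$. The matrix $R$ is any fixed positive definite matrix, and $g$ denotes the density of $\eta_j$.

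Let $\mathcal B\subset\mathcal H$ be bounded, closed and convex. Let $\mathcal A$ be a compact subset of its interior with $\Psi(\mathcal A)\subset\mathcal A$. Write $\Pi$ for the nearest-point projection onto $\mathcal B$, and set
$$F=\Psi\circ\Pi,\qquad O_\ell(u)=\bigl(G(Fu),\dots,G(F^\ell u)\bigr).$$
The directions of inflation are given by a linear map $H:\mathcal H\to\mathbb R^k$ with $HH^*=I_k$. We put $P=H^*H$.

**Assumption 2.1.**

*(Smoothness)* $\Psi$ is $L$-Lipschitz on $\mathcal B$, with $L\ge1$, and has a Lipschitz derivative in the interior of $\mathcal B$.

*(Squeezing)* For some $\alpha\in(0,1)$ and all $u,v\in\mathcal B$,
$$\|(I-P)(\Psi(u)-\Psi(v))\|\le\alpha\|u-v\|. \tag{2.2}$$

*(Detectability)* For every $\gamma>0$ there are $\ell\ge1$ and $\beta>0$ such that, for all $u,v\in\mathcal B$,
$$\|F^\ell u-F^\ell v\|\le\gamma+\beta\,|O_\ell(u)-O_\ell(v)|. \tag{2.3}$$

If $G=H$, as in [25], detectability follows from squeezing. Indeed, iterating (2.2) gives
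$$\|F^\ell u-F^\ell v\|\le\alpha^\ell\operatorname{diam}\mathcal B+(1-\alpha)^{-1}|O_\ell(u)-O_\ell(v)|.$$
The weighted norm of [25] is covered by taking it as the norm of $\mathcal H$ and rescaling $H$.

Let $u_0\sim\mu$, where $\mu$ is a $\Psi$-invariant probability measure on $\mathcal A$, not necessarily ergodic. The Bayesian filter is
$$\pi_j=\operatorname{Law}(u_j\mid y_{1:j}).$$

For a bounded operator $A$, let $\mathsf V(A)=\sup_{q\ge0}\|\wedge^qA\|$ be the largest factor by which $A$ expands volumes of any dimension. Then $\mathsf V\ge1$, and $\mathsf V$ is submultiplicative. Define
$$\chi(\mu)=\inf_{\ell\ge1}\frac1\ell\int\log\mathsf V(D\Psi^\ell)\,d\mu. \tag{2.4}$$
This is the $\mu$-average of the sum of the positive Lyapunov exponents. Let $h(\mu)$ be the Kolmogorov–Sinai entropy. Ruelle's inequality states that $h(\mu)\le\chi(\mu)$, and it also follows from the proof of Theorem 3.3. *Pesin's entropy formula* is the equality
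$$h(\mu)=\chi(\mu). \tag{2.5}$$
For a $C^2$ diffeomorphism in finite dimension, (2.5) holds for every compactly supported SRB measure, that is, every invariant measure with absolutely continuous conditional measures on unstable manifolds [20].

#### 2.1.2. Particle filter with inflation

Fix $r$ such that $\|u\|\le r$ and $\|\Psi(u)\|\le r$ on $\mathcal B$. Let $\operatorname{clip}$ be the nearest-point projection of $\mathbb R^k$ onto $[-r-1,r+1]^k$. For an inflation level $\sigma\in(0,1/2]$, define
$$\Psi_\sigma(v,\xi)=(I-P)F(v)+H^*\operatorname{clip}\bigl(HF(v)+\sigma\xi\bigr). \tag{2.6}$$
This equals $\Psi(v)+\sigma H^*\xi$ when $v\in\mathcal B$ and $\sigma|\xi|\le1$. The two projections only keep the particles bounded.

The coordinates of $\xi$ are i.i.d. with a unit-variance density $\rho$. We treat two choices, each with an exponent $\kappa_\sigma$ that governs the ensemble size:

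- *Gaussian inflation:* $\rho(x)\propto e^{-x^2/2}$ and $\kappa_\sigma=\sigma^{-2}$.
- *Student inflation:* $\rho(x)\propto(1+x^2/3)^{-3}$ and $\kappa_\sigma=\log^2(1/\sigma)$.

Both are scale mixtures of centered Gaussians and have finite fourth moments. We also write $\rho$ for the product density in any dimension.

> **Algorithm 2.1 (Particle filter with inflation).**
>
> 1. **Initialization:** Choose any probability measure $\widehat\pi_0$ on $\mathcal B$.
> 2. For $j=1,2,\dots$, perform steps 3 and 4.
> 3. **Prediction:** For $1\le n\le N$, draw independently $u_{j-1}^{(n)}\sim\widehat\pi_{j-1}$ and $\xi_j^{(n)}\sim\rho$. Set $v_j^{(n)}=\Psi_\sigma(u_{j-1}^{(n)},\xi_j^{(n)})$.
> 4. **Analysis:** Let $\widehat\pi_j$ be the probability measure proportional to $\sum_{n}g\bigl(y_j-G(v_j^{(n)})\bigr)\,\delta_{v_j^{(n)}}$.

We measure the error by
$$\mathsf e_j=\sup_{\operatorname{Lip}(f)\le1}\mathbb E\,|\widehat\pi_j(f)-\pi_j(f)|.$$
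The expectation is over the data, generated by (2.1), and over the draws made by the algorithm.

**Theorem 2.2.** *Let Assumption 2.1 and the entropy formula (2.5) hold. There is a constant $\mathsf C$, depending only on $k,L,\alpha,r,R$ and $\operatorname{Lip}(G)$, with the following property. For every $\gamma>0$ there is $\sigma_0>0$ such that, for all $\sigma\le\sigma_0$, all $N\ge\exp(\mathsf C\kappa_\sigma)$ and every initialization,*
$$\limsup_{j\to\infty}\mathsf e_j\le\gamma.$$

The signal need not be stationary.

**Corollary 2.3.** *Let $u_0'$ be a random point whose orbit stays in $\mathcal B$. Suppose it can be coupled with a point $u_0''$, whose law is absolutely continuous with respect to $\mu$, so that $\sum_j\|\Psi^ju_0'-\Psi^ju_0''\|^2<\infty$ almost surely. Under the hypotheses of Theorem 2.2, its conclusion also holds for the signal started at $u_0'$ and the Bayesian filter of that signal.*

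**Remark 2.4.** The algorithm is given no information about $\mu$. With access to samples from $\mu$, one could instead approximate $\pi_j$ by importance sampling on a sliding window. Theorem 2.2 says that the usual recursive algorithm finds the correct posterior without such samples. With Student inflation, the ensemble size is quasi-polynomial in $1/\sigma$.

#### 2.1.3. Application to chaotic dynamical systems

In these examples, subscripts denote coordinates.

**Example 2.5 (Lorenz-63).** Let $\Psi$ be the time-$\Delta t$ map of $\dot u=\mathsf f(u)$, where
$$\mathsf f(u)=\bigl(10(u_2-u_1),\ 28u_1-u_2-u_1u_3,\ u_1u_2-\tfrac83u_3\bigr).$$
Let $G(u)=Hu=u_1$, and let $\mathcal B$ be a ball with the attractor in its interior. The squeezing property is known [15, 24] and is quickly checked. Whenever $Hw=0$ we have $\langle D\mathsf f(u)w,w\rangle\le-\|w\|^2$. Hence the difference $w$ of two solutions started in $\mathcal B$ satisfies
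$$\|(I-P)w(\Delta t)\|^2\le(1-\Delta t)\|(I-P)w(0)\|^2+C\Delta t\|Pw(0)\|^2+C\Delta t^2\|w(0)\|^2.$$
This gives Assumption 2.1 for small $\Delta t$. If all coordinates are observed and inflated, any $\Delta t$ is allowed.

Tucker [33] proved that this flow has a singular-hyperbolic attractor. Such an attractor has a unique SRB measure, which satisfies the entropy formula [1]. Both sides of (2.5) are proportional to $\Delta t$. Thus every hypothesis of Theorem 2.2 holds.

**Example 2.6 (Maps in finite dimension).** For the Hénon map $\Psi(u)=(1-au_1^2+u_2,\,bu_1)$ with $0<b<1$ and $G(u)=Hu=u_1$, condition (2.2) holds with $\alpha=b$. An SRB measure exists for a set of parameters of positive measure [2].

More generally, in finite dimension one may take $H=I$, which makes (2.2) trivial. By compactness, (2.3) then holds whenever some delay map $O_\ell$ is injective on $\mathcal B$. See [26] for conditions under which almost every scalar observation has an injective delay map.

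**Example 2.7 (Lorenz-96 and Navier–Stokes).** The calculation in Example 2.5 applies to the Lorenz-96 model, in a dimension divisible by three, when two of every three coordinates are observed [24].

For the two-dimensional Navier–Stokes equations on the torus, the time-$\Delta t$ map has a Lipschitz derivative on balls of $L^2$, and is Lipschitz from such balls into $H^1$; see [27] for the underlying estimates. Assumption 2.1 therefore holds when $G=H$ records enough Fourier modes. For these two models, the entropy formula remains a hypothesis on $\mu$.

### 2.2. Long-time consistency with surrogate models

We now run Algorithm 2.1 with $F^s=\Psi^s\circ\Pi$ in place of $F$ in (2.6). The data still come from (2.1).

**Assumption 2.8.** The map $\Psi^s:\mathcal B\to\mathcal H$ is bounded by $r$, is $L$-Lipschitz, and satisfies (2.2). Moreover, $\|\Psi^s(u)-\Psi(u)\|\le\delta$ for all $u\in\mathcal B$.

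After a slight increase of $r$, $L$ and $\alpha$, every map close enough to $\Psi$ in $C^1$ satisfies the first three conditions. Our second main result also dispenses with (2.5).

**Theorem 2.9.** *Let Assumption 2.1 hold. There is a nondecreasing function $\varpi:[0,\infty)\to[0,\infty)$, with $\varpi(0)=\varpi(0+)=0$, for which the following is true. For every invariant probability measure $\mu$ on $\mathcal A$ and every $\gamma>0$, there is $\sigma_0>0$ such that*
$$\limsup_{j\to\infty}\mathsf e_j\le\varpi\bigl(\chi(\mu)-h(\mu)\bigr)+\gamma+\frac{\exp(\mathsf C^s\kappa_\sigma)}{\sqrt N}$$
*for all $\sigma\le\sigma_0$, all $N$, every initialization, and every surrogate satisfying Assumption 2.8 with $\delta\le\sigma_0\sigma$. The constant $\mathsf C^s>0$ depends only on $k,L,\alpha,r,R$ and $\operatorname{Lip}(G)$.*

Theorem 2.2 follows by taking $\delta=0$ and $\mathsf C=4\mathsf C^s$. We therefore work with a surrogate from now on.

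## 3. Filter consistency via mean-field theory

The *inflated model* is the hidden Markov model
$$v_0\sim\widehat\pi_0,\qquad v_j=\Psi_\sigma(v_{j-1},\xi_j),\qquad y_j=G(v_j)+\eta_j, \tag{3.1}$$
with independent $\xi_j\sim\rho$. Let $M$ be its transition kernel, and put $g_j(v)=g(y_j-G(v))$. The *mean-field filter* is the exact filter of (3.1), evaluated on the true data:
$$\bar\pi_0=\widehat\pi_0,\qquad \bar\pi_j(f)=\frac{\bar\pi_{j-1}M(g_jf)}{\bar\pi_{j-1}M(g_j)}.$$
All signals and particles lie in the centered ball $\mathcal X$ of radius $r+\sqrt k(r+1)$. We denote its diameter by $\mathsf d$.

We will steer the inflated model along the signal at a relative entropy cost of about $\chi(\mu)$ per step. A steered path reveals about $h(\mu)$ units of information per step about the signal, and this amount is subtracted from the cost when we average over the signal. Under (2.5), the two contributions cancel.

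Constants $C$ never depend on $\sigma$, $\delta$, $N$, time, or the initialization. Dependence on auxiliary parameters is shown by subscripts. We use the Taylor bound
$$\|F(x+w)-\Psi(x)-D\Psi(x)w\|\le C\|w\|^2,\qquad x\in\mathcal A,\ w\in\mathcal H. \tag{3.2}$$
For small $w$ it follows from smoothness, because $\mathcal A$ is at positive distance from the boundary of $\mathcal B$. For the remaining $w$, the left side is at most $2L\|w\|$.

The first lemma concerns the linear response to a block of $m$ perturbations. For $x\in\mathcal A$, let $A_i=D\Psi(\Psi^{i-1}x)$ and define
$$\Gamma_x\zeta=\sum_{i=1}^mA_m\cdots A_{i+1}H^*\zeta_i,\qquad Z(x)=\int_{\mathbb R^{km}}e^{-m\|\Gamma_x\zeta\|^2/2}\rho(\zeta)\,d\zeta.$$

**Lemma 3.1.** *For $m\ge2$, $\ell\ge1$ and $x\in\mathcal A$,*
$$-\log Z(x)\le\sum_{i=0}^{\lfloor m/\ell\rfloor-1}\log\mathsf V\bigl(D\Psi^\ell(\Psi^{i\ell}x)\bigr)+C(\ell+\log m)\log m. \tag{3.3}$$
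*In particular, $-\log Z(x)\le Cm$.*

*Proof.* Write $\Gamma=\Gamma_x$. A vector with density $\rho$ is conditionally Gaussian, with a random diagonal covariance $\Sigma$ of mean $I$. Jensen's inequality and the concavity of $\log\det$ give
$$-\log Z=-\log\mathbb E\det(I+m\Gamma\Sigma\Gamma^*)^{-1/2}\le\tfrac12\log\det(I+m\Gamma^*\Gamma).$$

Each $A_i$ has norm at most $L$. By (2.2), it is the sum of an operator of rank at most $k$ and an operator of norm at most $\alpha$. Hence
$$\mathsf V(A_i)\le L^k,\qquad\|\wedge^qA_i\|\le L^k\alpha^{q-k}\quad(q\ge k). \tag{3.4}$$

Index the subsets of columns of $\Gamma$ by $S=(S_1,\dots,S_m)$, with $S_i\subset\{1,\dots,k\}$. Put $q_i=|S_1|+\dots+|S_i|$. Expansion in principal minors gives
$$\det(I+m\Gamma^*\Gamma)=\sum_Sm^{q_m}\|\omega_m\|^2,$$
where, with $\mathbf e_a$ the standard basis of $\mathbb R^k$,
$$\omega_0=1,\qquad\omega_i=\bigl((\wedge^{q_{i-1}}A_i)\,\omega_{i-1}\bigr)\wedge\bigwedge_{a\in S_i}H^*\mathbf e_a.$$
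Taking the exterior product with a unit vector does not increase the norm.

Let $q_*\ge k$ be the least integer with $(1+m)^kL^{2k}\alpha^{2(q_*-k)}\le1$. Then $\bar q:=q_*+k\le C\log m$. Given $S$, let $t$ be the first index with $q_t\ge q_*$, or $t=m$ if there is none. For $i>t$, (3.4) yields
$$\sum_{S_i}m^{|S_i|}\|\omega_i\|^2\le\|\omega_{i-1}\|^2.$$
Summing successively over $S_m,\dots,S_{t+1}$ bounds the determinant by the sum of $m^{q_t}\|\omega_t\|^2$ over the initial segments $(S_1,\dots,S_t)$. Each segment is determined by its set of at most $\bar q$ columns. So there are at most $(km+1)^{\bar q}$ segments.

For one segment, the indices with $S_i\ne\emptyset$ cut $\{1,\dots,t\}$ into at most $\bar q+1$ intervals. Along each interval, the norm of $\omega_i$ grows by at most $\mathsf V$ of the corresponding product of derivatives. Split each interval into complete cells $\{i\ell+1,\dots,(i+1)\ell\}$ and at most $2\ell$ single steps. Since $\mathsf V\ge1$ and $\mathsf V$ is submultiplicative,
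$$\log\|\omega_t\|\le\sum_{i=0}^{\lfloor m/\ell\rfloor-1}\log\mathsf V\bigl(D\Psi^\ell(\Psi^{i\ell}x)\bigr)+2\ell(\bar q+1)k\log L.$$
These bounds prove (3.3). The last claim is the case $\ell=1$. ∎

We next construct the steering. Write $\Xi_J=(v_0,\xi_1,\dots,\xi_J)$, and let $\nu_J$ be the product law that $\Xi_J$ has in the inflated model.

**Lemma 3.2.** *For every $\gamma>0$ there is $\sigma_0>0$ such that the following holds when $\sigma\le\sigma_0$ and $\delta\le\sigma_0\sigma$. There are random variables $v_0,\xi_1,\xi_2,\dots$, defined jointly with $u_0$, such that the path $v_j=\Psi_\sigma(v_{j-1},\xi_j)$ satisfies*
$$\limsup_{j\to\infty}\mathbb E\|v_j-u_j\|^2\le\gamma,\qquad\limsup_{J\to\infty}\frac1J\,\mathbb E\,\mathrm{KL}\bigl(\operatorname{Law}(\Xi_J\mid u_0)\,\|\,\nu_J\bigr)\le\chi(\mu)+\gamma.$$

*Proof.* Fix $m\ge2$, to be chosen at the end. Given $u_0$, draw independent blocks $(\zeta_{im+1},\dots,\zeta_{(i+1)m})$, $i\ge0$, with densities
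$$Z(u_{im})^{-1}\exp\bigl(-\tfrac m2\|\Gamma_{u_{im}}\zeta\|^2\bigr)\rho(\zeta). \tag{3.5}$$
Define their linear response, restarted after every block, by
$$w_j=D\Psi(u_{j-1})\bar w_{j-1}+H^*\zeta_j,\qquad\bar w_j=\begin{cases}0,&m\mid j,\\ w_j,&\text{otherwise.}\end{cases}$$
At the end of a block, $w_j$ equals $\Gamma\zeta$. The relative entropy of (3.5) with respect to $\rho$ is $-\log Z-\frac m2\mathbb E\|\Gamma\zeta\|^2$, and it is nonnegative. Also, (3.5) is at most $e^{Cm}\rho$ by Lemma 3.1. Therefore
$$\mathbb E\|w_j\|^2\le C\quad\text{if }m\mid j,\qquad\mathbb E\|w_j\|^4\le C_m\quad\text{for all }j\ge1. \tag{3.6}$$

Draw $v_0\sim\widehat\pi_0$ independently. Define $\xi_j$ and $v_j$ recursively by
$$\sigma\xi_j=H(u_j+\sigma w_j)-HF^s(v_{j-1}),\qquad v_j=\Psi_\sigma(v_{j-1},\xi_j).$$
Up to clipping, this inserts the $P$-component of $u_j+\sigma w_j$ into the forecast.

We first estimate the error of this path. Set
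$$a_j=u_j+\sigma\bar w_j,\qquad e_j=\|v_j-a_j\|/\sigma,\qquad s_j=F^s(a_{j-1})-u_j-\sigma D\Psi(u_{j-1})\bar w_{j-1}.$$
By (3.2), $\|s_j\|\le\delta+C\sigma^2\|\bar w_{j-1}\|^2$. Substitution gives
$$c_j:=\xi_j-\zeta_j=\sigma^{-1}H\bigl(F^s(a_{j-1})-F^s(v_{j-1})-s_j\bigr),$$
$$(I-P)(v_j-u_j-\sigma w_j)=(I-P)\bigl(F^s(v_{j-1})-F^s(a_{j-1})+s_j\bigr).$$
The $P$-component of $v_j-u_j-\sigma w_j$ is the clipping error. It vanishes unless $\sigma\|w_j\|>1$, and it never exceeds $\sigma\|w_j\|$. So it is at most $\sigma^2\|w_j\|^2$.

Put $\tau=\delta/\sigma+C_m\sigma$, and assume that $\tau\le1$. Squeezing and (3.6) yield
$$\|e_j\|_{L^2}\le\alpha\|e_{j-1}\|_{L^2}+C\mathbf 1_{\{m\mid j\}}+\tau,\qquad\|c_j\|_{L^2}\le L\|e_{j-1}\|_{L^2}+\tau.$$
Hence $\|e_j\|_{L^2}\le\alpha^j\mathsf d/\sigma+C\alpha^{j\bmod m}+C\tau$. It follows that
$$\limsup_{j}\mathbb E\|v_j-u_j\|^2\le C_m\sigma^2,\qquad\limsup_J\mathcal S_J\le C(m^{-1}+\tau^2), \tag{3.7}$$
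where $\mathcal S_J=J^{-1}\sum_{j\le J}\mathbb E|c_j|^2$.

We now estimate the cost. Let $J$ be a multiple of $m$. Given $(u_0,v_0)$, the correction $c_j$ depends only on $\zeta_1,\dots,\zeta_{j-1}$. The map $\zeta_{1:J}\mapsto\xi_{1:J}$ is thus a triangular bijection that preserves Lebesgue measure. Using (3.5) and the invariance of $\mu$,
$$\mathbb E\,\mathrm{KL}\bigl(\operatorname{Law}(\Xi_J\mid u_0)\,\|\,\nu_J\bigr)\le-\frac Jm\int\log Z\,d\mu+\sum_{j\le J}\mathbb E\log\frac{\rho(\zeta_j)}{\rho(\zeta_j+c_j)}.$$
For Gaussian inflation, the last logarithm equals $\zeta_j\cdot c_j+|c_j|^2/2$, and (3.5) is a centered Gaussian with covariance at most $I$. For Student inflation, the logarithm is at most $\sqrt{3k}\,|c_j|$, since $|(\log\rho)'|\le\sqrt3$ in one dimension. In both cases, Cauchy–Schwarz bounds the sum by $J(\sqrt{3k\mathcal S_J}+\mathcal S_J/2)$.

The cost is nondecreasing in $J$, so it suffices to consider multiples of $m$. By Lemma 3.1 and (3.7), the upper limit of the cost per step is at most
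$$\frac1\ell\int\log\mathsf V(D\Psi^\ell)\,d\mu+C\Bigl(\frac{(\ell+\log m)\log m}m+m^{-1/2}+\tau\Bigr).$$
Choose $\ell$ using (2.4), then $m$ large, and finally $\sigma_0$ small. ∎

Let $\mathsf D_J$ be the relative entropy of the law of $y_{1:J}$ under (2.1) with respect to its law under (3.1). The next theorem does not use detectability.

**Theorem 3.3.** *For every $\gamma>0$ there is $\sigma_0>0$ such that, when $\sigma\le\sigma_0$ and $\delta\le\sigma_0\sigma$,*
$$\limsup_{J\to\infty}\mathsf D_J/J\le\chi(\mu)-h(\mu)+\gamma.$$

*Proof.* Take the variables of Lemma 3.2, with a tolerance $\gamma'$ in place of $\gamma$. Generate the true data using errors independent of these variables and of $u_0$. We compare the resulting law of $(\Xi_J,y_{1:J})$ with its law in the inflated model.

Given $\Xi_J$, the true data follow a mixture of Gaussians centered at $(G(u_j))_{j\le J}$. In the inflated model they are Gaussian, centered at $(G(v_j))_{j\le J}$. Data processing, the chain rule and convexity of relative entropy give
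$$\mathsf D_J\le\mathrm{KL}\bigl(\operatorname{Law}(\Xi_J)\,\|\,\nu_J\bigr)+\frac12\sum_{j\le J}\mathbb E\bigl|R^{-1/2}(G(u_j)-G(v_j))\bigr|^2. \tag{3.8}$$
With $\mathcal I$ denoting mutual information, we also have the identity
$$\mathrm{KL}\bigl(\operatorname{Law}(\Xi_J)\,\|\,\nu_J\bigr)=\mathbb E\,\mathrm{KL}\bigl(\operatorname{Law}(\Xi_J\mid u_0)\,\|\,\nu_J\bigr)-\mathcal I(u_0;\Xi_J). \tag{3.9}$$

It remains to bound the information from below. Let $\mathcal P$ be a finite Borel partition of $\mathcal H$ whose boundary $\partial\mathcal P$ is $\mu$-null. Write $[u]$ for the cell containing $u$, and $\mathsf H$ for Shannon entropy. Since $v_{1:J}$ is a function of $\Xi_J$,
$$\mathcal I(u_0;\Xi_J)\ge\mathsf H([u_1],\dots,[u_J])-\sum_{j\le J}\mathsf H\bigl([u_j]\bigm|[v_j]\bigr).$$
The first term is at least $Jh(\mu,\mathcal P)$, where $h(\mu,\mathcal P)$ is the entropy rate of the partition. For the second, Markov's inequality gives
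$$\limsup_j\mathbb P([u_j]\ne[v_j])\le\mu\bigl\{u:\operatorname{dist}(u,\partial\mathcal P)\le(\gamma')^{1/4}\bigr\}+(\gamma')^{1/2}.$$
The right side tends to zero with $\gamma'$. By Fano's inequality, so does $\limsup_j\mathsf H([u_j]\mid[v_j])$. Combining this with (3.8), (3.9) and Lemma 3.2,
$$0\le\limsup_J\mathsf D_J/J\le\chi(\mu)-h(\mu,\mathcal P)+o(1)\qquad\text{as }\gamma'\to0.$$

The sets with $\mu$-null boundary form an algebra that generates the Borel sets. The supremum of $h(\mu,\mathcal P)$ over our partitions is therefore $h(\mu)$ [30, Chapter 4]. In particular, $h(\mu)\le\chi(\mu)<\infty$. Choose $\mathcal P$ with $h(\mu,\mathcal P)\ge h(\mu)-\gamma/2$, and then choose $\gamma'$ small. ∎

The last lemma of this section converts accurate predictions of the data into accurate filters. Let $\mathsf T_{j,\ell}$ be the total variation distance between the conditional laws of $y_{j+1:j+\ell}$ given $y_{1:j}$ in the models (2.1) and (3.1). Let $W_1$ be the Wasserstein distance.

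**Lemma 3.4.** *For every $\gamma>0$ there are $\ell=\ell_\gamma$ and $C_\gamma$ such that, for all $j\ge0$,*
$$\mathbb E\,W_1(\pi_{j+\ell},\bar\pi_{j+\ell})\le3\gamma+C_\gamma\bigl(\sigma+\delta+\mathbb E\,\mathsf T_{j,\ell}\bigr).$$
*The same constants work for every law of $u_0$ whose orbits stay in $\mathcal B$, and also for $\sigma=\delta=0$.*

*Proof.* Take $\ell$ and $\beta$ from (2.3), which holds on all of $\mathcal H$ because $F=F\circ\Pi$. For a 1-Lipschitz function $f$, define
$$\varphi(z)=\inf_{v\in\mathcal B}\bigl\{f(F^\ell v)+\beta|z-O_\ell(v)|\bigr\}.$$
This function is $\beta$-Lipschitz. By (2.3), $|\varphi(O_\ell(v))-f(F^\ell v)|\le\gamma$ for every $v$.

Fix $y_{1:j}$ and write $y=y_{j+1:j+\ell}$. Let $\lambda$ be the conditional law of $z=(G(u_{j+i}))_{i=1}^\ell$ in (2.1). Let $\bar\lambda$ be that of $\bar z=(G(v_{j+i}))_{i=1}^\ell$ in (3.1). Both are supported in the compact set $\mathcal K=\overline{G(\mathcal X)}^{\,\ell}$. With $\mathbf g=g^{\otimes\ell}$, the predictive densities of $y$ are $\lambda*\mathbf g$ and $\bar\lambda*\mathbf g$. Denote the posteriors given $y$ by $\lambda^y$ and $\bar\lambda^y$.

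For the signal, $z=O_\ell(u_j)$, so $|\pi_{j+\ell}(f)-\lambda^y(\varphi)|\le\gamma$. In the inflated model, $\|v_i-F(v_{i-1})\|\le\delta+\sigma|\xi_i|$, so
$$|f(v_{j+\ell})-\varphi(\bar z)|\le\gamma+C_\gamma\Bigl(\delta+\sigma\sum_{i=1}^\ell|\xi_{j+i}|\Bigr).$$
In that model these perturbations are independent of $y_{1:j}$. Conditioning on $y$ changes their law by a density of at most $e^{C_\gamma(1+|y|)}$. Taking the supremum over $f$, we obtain
$$W_1(\pi_{j+\ell},\bar\pi_{j+\ell})\le2\gamma+(\sigma+\delta)e^{C_\gamma(1+|y|)}+\beta W_1(\lambda^y,\bar\lambda^y). \tag{3.10}$$

Now consider the two functions
$$U(\lambda,\bar\lambda)=\beta\int W_1(\lambda^y,\bar\lambda^y)\,(\lambda*\mathbf g)(y)\,dy,\qquad\mathsf T(\lambda,\bar\lambda)=\tfrac12\|\lambda*\mathbf g-\bar\lambda*\mathbf g\|_{L^1}$$
on the weakly compact set of pairs of probability measures on $\mathcal K$. For fixed $y$, both $\lambda^y$ and $(\lambda*\mathbf g)(y)$ depend continuously on $\lambda$. The function $\sup_{z\in\mathcal K}\mathbf g(y-z)$ is integrable. Hence $U$ and $\mathsf T$ are continuous.

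The Fourier transform of $\mathbf g$ has no zeros, so $\mathsf T=0$ forces $\lambda=\bar\lambda$ and $U=0$. Thus $\mathsf T$ is bounded away from zero on the compact set $\{U\ge\gamma\}$, which gives $U\le\gamma+C_\gamma\mathsf T$ everywhere. Taking expectations in (3.10) completes the proof. ∎

## 4. Finite ensembles via forgetting

In this section, constants depend only on $k,L,\alpha,r,R$ and $\operatorname{Lip}(G)$, except for those inherited from Lemma 3.4. Lemma 4.1 and Theorem 4.2 use neither detectability nor the entropy formula.

Fix a horizon $J$ and the data. For $0\le j\le J$ and $v\in\mathcal X$, let $\mathcal L_j(v)$ be the likelihood of $y_{j+1:J}$ in the inflated model given $v_j=v$. For a function $f$, let $f_j(v)$ be the expectation of $f(v_J)$ in that model, given $v_j=v$ and $y_{j+1:J}$. Thus $\mathcal L_J=1$, $f_J=f$, and
$$\mathcal L_j=M(g_{j+1}\mathcal L_{j+1}),\qquad\mathcal L_jf_j=M(g_{j+1}\mathcal L_{j+1}f_{j+1}). \tag{4.1}$$
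Extend $(u_j,\eta_j)$ to a stationary process indexed by $\mathbb Z$, and set
$$E_j=\sum_{i\ge j}\alpha^{(i-j)/2}(1+|\eta_i|).$$
By convexity, $\log\mathbb Ee^{c(1+|\eta_i|)}\le C_{c_0}c$ for $0\le c\le c_0$. In particular, $E_j$ has all exponential moments.

**Lemma 4.1.** *For $1\le j\le J$,*
$$\frac{\sup_{\mathcal X}g_j\mathcal L_j}{\inf_{\mathcal X}g_j\mathcal L_j}\le e^{C(\kappa_\sigma+E_j)}. \tag{4.2}$$
*For $0\le j\le J$, there is a random variable $o_{j,J}$ that bounds the oscillation of $f_j$ on $\mathcal X$ for every 1-Lipschitz $f$, and*
$$\|o_{j,J}\|_{L^2}\le C\exp\bigl(-(J-j)e^{-C\kappa_\sigma}\bigr). \tag{4.3}$$

*Proof.* On $[-r-1,r+1]$, take Lebesgue measure plus a unit atom at each endpoint. Let $K(z,p)$ be the density of $\operatorname{clip}(z+\sigma\xi)$ with respect to the $k$-fold product of this measure. For $|z|,|z'|\le r$,
$$\Bigl|\log\frac{K(z,p)}{K(z',p)}\Bigr|\le\begin{cases}C|z-z'|/\sigma^2&\text{(Gaussian)},\\ 6k\log(1+|z-z'|/\sigma)&\text{(Student)}.\end{cases} \tag{4.4}$$
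In the Gaussian case, differentiate in $z$, using $\rho(x)/\int_x^\infty\rho\le x+1$ for $x\ge0$ at the atoms. In the Student case, use $\rho(x)/\rho(x+c)\le(1+|c|)^6$, which passes to tail integrals.

Given $v_j=v$, a path is determined by its coordinates $p_i=Hv_i$, $i>j$, through
$$v_i=(I-P)F^s(v_{i-1})+H^*p_i.$$
The likelihood $\mathcal L_j(v)$ is the integral over $p=p_{j+1:J}$ of the weight
$$\mathsf w(v,p)=\prod_{i=j+1}^JK\bigl(HF^s(v_{i-1}),p_i\bigr)\,g_i(v_i).$$
Take two starting points $v,v'$ at distance $t$, and use the same $p$ for both. Squeezing gives $\|v_i-v_i'\|\le\alpha^{i-j}t$. On $\mathcal X$, the function $\log g_i$ has Lipschitz constant at most $C(1+|\eta_i|)$. Summing these bounds and (4.4) along the path gives, for some $C_1\ge1$,
$$\Bigl|\log\frac{\mathsf w(v,p)}{\mathsf w(v',p)}\Bigr|\le\Omega:=C_1\min\bigl\{\sigma^{-2}E_jt,\ \kappa_\sigma+E_j\bigr\}. \tag{4.5}$$
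For Student inflation we used $\sum_{i\ge0}\log(1+L\mathsf d\alpha^i/\sigma)\le C\log^2(1/\sigma)$. Integration over $p$ proves (4.2).

By (4.5), the conditional laws of $p$ from $v$ and from $v'$ have density ratio at least $e^{-2\Omega}$. They can therefore be coupled to agree with at least this probability. Introduce the metrics
$$\mathsf m_j(v,v')=\min\bigl\{1,\ 4C_1\sigma^{-2}E_j\|v-v'\|\bigr\}.$$
Call $j$ *good* if $E_j\le E_*$, where the constant $E_*\ge1$ is chosen below. Put $\theta=e^{-2C_1(\kappa_\sigma+E_*)}$, and let $b$ be the least integer with
$$4C_1\sigma^{-2}E_*\mathsf d\,\alpha^{b/2}\le\tfrac12.$$
Then $\alpha^{b/2}\le1/4$ and $b\le C\log(1/\sigma)$.

Suppose that $j+b\le J$. Since $E_{j+b}\le\alpha^{-b/2}E_j$, agreement of the coupled coordinates implies
$$\mathsf m_{j+b}(v_{j+b},v'_{j+b})\le4C_1\sigma^{-2}E_j\alpha^{b/2}t.$$
There are two cases.

- If $\mathsf m_j(v,v')<1$, disagreement has probability at most $2\Omega\le\mathsf m_j(v,v')/2$. The expected distance at time $j+b$ is then at most $\frac34\mathsf m_j(v,v')$.
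- If $\mathsf m_j(v,v')=1$, the expected distance is at most $1$. When $j$ is good, it is at most $1-\theta/2$.

The conditioned chain is Markov by (4.1). Hence the Lipschitz constant of $f_j$ for $\mathsf m_j$ is at most that of $f_{j+b}$ for $\mathsf m_{j+b}$. When $j$ is good, it is smaller by the factor $1-\theta/4$.

The Lipschitz constant of $f$ for $\mathsf m_J$ is at most $\mathsf d$, and no step increases oscillation. Let $n=\lfloor(J-j)/b\rfloor$, and let $n_{\rm g}$ count the good times among $J-b,\dots,J-nb$. We may then take $o_{j,J}=\mathsf d(1-\theta/4)^{n_{\rm g}}$.

The sum $E_{J-b}+\dots+E_{J-nb}$ has the form $\sum_ic_i(1+|\eta_i|)$, with $0\le c_i\le C$ and $\sum_ic_i\le Cn$. Its exponential therefore has mean at most $e^{C_2n}$, with $C_2$ independent of $b$. Choose $E_*=2C_2+2$. Markov's inequality gives $\mathbb P(n_{\rm g}<n/2)\le e^{-n}$, and so
$$\|o_{j,J}\|_{L^2}\le2\mathsf d\,e^{-\theta n/8}.$$
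Since $\theta/(8b)\ge e^{-C\kappa_\sigma}$, this proves (4.3). ∎

**Theorem 4.2.** *For every 1-Lipschitz $f$ and all $J,N\ge1$,*
$$\mathbb E\,|\widehat\pi_J(f)-\bar\pi_J(f)|\le\exp(\mathsf C^s\kappa_\sigma)/\sqrt N.$$

*Proof.* We use the telescoping decomposition of [9]. Let $\widehat\lambda_j$ be the empirical measure of the forecasts $v_j^{(n)}$. Given the signal, the data and the earlier draws, these forecasts are i.i.d. with law $\lambda_j=\widehat\pi_{j-1}M$. Put
$$\Phi_j(\lambda)=\lambda(g_j\mathcal L_jf_j)/\lambda(g_j\mathcal L_j).$$
By (4.1), $\Phi_j(\widehat\lambda_j)=\Phi_{j+1}(\lambda_{j+1})$. Also, $\Phi_1(\lambda_1)=\bar\pi_J(f)$ and $\Phi_J(\widehat\lambda_J)=\widehat\pi_J(f)$. Therefore
$$\widehat\pi_J(f)-\bar\pi_J(f)=\sum_{j=1}^J\frac{\widehat\lambda_j\bigl(g_j\mathcal L_j\,(f_j-\Phi_j(\lambda_j))\bigr)}{\widehat\lambda_j(g_j\mathcal L_j)}.$$
Each numerator is an average of $N$ conditionally independent centered variables, each bounded by $o_{j,J}\sup g_j\mathcal L_j$. Lemma 4.1 and Cauchy–Schwarz bound the expected error by
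$$\frac1{\sqrt N}\sum_{j=1}^J\mathbb E\bigl[e^{C(\kappa_\sigma+E_j)}o_{j,J}\bigr]\le\frac{Ce^{C\kappa_\sigma}}{\sqrt N}\sum_{i\ge0}\exp\bigl(-ie^{-C\kappa_\sigma}\bigr)\le\frac{e^{\mathsf C^s\kappa_\sigma}}{\sqrt N}.\qquad∎$$

*Proof of Theorem 2.9.* We first show that $d_j:=\mathbb E\,W_1(\pi_j,\bar\pi_j)$ converges. By stationarity, $d_j$ is the expected distance at time $0$ between the two filters started at time $-j$.

The first of these is $\operatorname{Law}(u_0\mid y_{-j+1:0})$. It converges in $W_1$ almost surely and in mean, by martingale convergence and compactness of $\mathcal A$.

For the second, note that $\bar\pi_J(f)$ is a weighted average of the values of $f_0$, whatever the initial law on $\mathcal X$. Mean-field filters started at times $-j$ and $-j'\le-j$ differ only through their laws at time $-j$. Their expected distance at time $0$ is thus at most $\mathbb E\,o_{0,j}$, which tends to zero. Hence $(d_j)$ is Cauchy.

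Next, the chain rule, Pinsker's inequality and Jensen's inequality give
$$\mathbb E\,\mathsf T_{j,\ell}\le(\mathsf D_{j+\ell}-\mathsf D_j)^{1/2}.$$
Since $\mathsf D_j$ is nonnegative and nondecreasing, $\sum_{j<J}(\mathsf D_{j+\ell}-\mathsf D_j)\le\ell\,\mathsf D_{J+\ell}$. Average Lemma 3.4 over $j<J$ and let $J\to\infty$. For every $\gamma'>0$ we obtain
$$\lim_jd_j\le3\gamma'+C_{\gamma'}\Bigl(\sigma+\delta+\bigl(\ell_{\gamma'}\limsup_J\mathsf D_J/J\bigr)^{1/2}\Bigr).$$

Define
$$\varpi(s)=\inf_{\gamma'>0}\bigl\{3\gamma'+C_{\gamma'}\sqrt{\ell_{\gamma'}s}\bigr\}.$$
This function is nondecreasing, does not depend on $\mu$, and satisfies $\varpi(0)=\varpi(0+)=0$. Choose $\gamma'$ attaining the infimum at $s=\chi(\mu)-h(\mu)$ to within $\gamma/2$. By Theorem 3.3, a sufficiently small $\sigma_0$ then gives
$$\lim_jd_j\le\varpi\bigl(\chi(\mu)-h(\mu)\bigr)+\gamma.$$
Theorem 4.2 completes the proof. ∎

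*Proof of Corollary 2.3.* Let $\mathbb P'$ and $\mathbb P$ be the laws of the whole data sequence for the signals started at $u_0'$ and at $u_0\sim\mu$. A square-summable shift of an i.i.d. Gaussian sequence preserves null sets. The coupling hypothesis therefore implies $\mathbb P'\ll\mathbb P$.

By the Blackwell–Dubins theorem [3], the conditional laws of the future data under $\mathbb P'$ and $\mathbb P$ merge in total variation, $\mathbb P'$-almost surely. Let $\pi_j'$ be the filter of the new signal. Apply Lemma 3.4 to that signal, with $\sigma=\delta=0$ and $\bar\pi_0=\mu$. This gives $\mathbb E'W_1(\pi_j',\pi_j)\to0$.

Finally, for every $a>0$ and every 1-Lipschitz $f$,
$$\mathbb E'|\widehat\pi_j(f)-\pi_j(f)|\le a\,\mathsf e_j+\mathsf d\,\mathbb P'\bigl(d\mathbb P'/d\mathbb P>a\bigr).$$
Choose $a$ large and apply Theorem 2.2. ∎

## 5. Counterexamples

Both examples have $\mathcal H=\mathbb R$, $H=1$, $R=1$ and $\delta=0$. By Theorem 4.2, it suffices to show that the mean-field filter fails.

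First, detectability cannot be dropped. Let $\Psi(u)=\tanh(2u)$, $\mathcal B=[-1,1]$ and $G(u)=|u|$. Let $\mu$ be the point mass at the positive stable fixed point $u_*$, so that $h(\mu)=\chi(\mu)=0$. If $\widehat\pi_0$ is symmetric, so is every $\bar\pi_j$. Its mean is then $0$, while the mean of $\pi_j$ is $u_*$.

Second, the entropy formula cannot be dropped, even when the state is fully observed.

**Proposition 5.1.** *Let $\mathcal B=[-1,1]$, $\Psi(u)=Lu$, $r=L$, $G(u)=u$, $\mathcal A=\{0\}$ and $\mu=\delta_0$. Then Assumption 2.1 holds and $\pi_j=\delta_0$. For a suitable $L>1$, there is $c>0$ such that*
$$\limsup_{j\to\infty}\mathbb E\,\bar\pi_j(|\cdot|)\ge c-\sigma$$
*for every $\sigma$ and every initialization.*

*Proof.* Only the last claim needs proof. Let $\varphi(u)=|u|^{-1/2}$. There is $C_0$ such that $\mathbb E\varphi(z+\sigma\xi)\le C_0\varphi(z)$ for all $z$ and $\sigma$. To see this, split according to whether $|z+\sigma\xi|\ge|z|/2$, and use that $\rho$ is unimodal and $|x|\rho(x)$ is bounded.

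Clipping adds at most $(L+1)^{-1/2}\le\varphi(F(u))$ to $M\varphi(u)$. With $L=4(C_0+1)^2$, we therefore have
$$M\varphi(u)\le(C_0+1)\varphi(F(u))=\tfrac12\varphi(\Pi u)\le\tfrac12\bigl(\varphi(u)+|u|\bigr).$$
Put $x_j=\bar\pi_j(|\cdot|)$ and $\lambda=\bar\pi_jM$. Since $\bar\pi_j(\varphi)\ge(L+1)^{-1/2}$,
$$\lambda(\varphi)\le\tfrac12\bar\pi_j(\varphi)(1+Cx_j),\qquad\lambda(|\cdot|)\le Lx_j+\sigma.$$

Normalize the likelihood as $\tilde g(v)=\exp(y_{j+1}v-v^2/2)$, and put $Y=e^{C(1+|y_{j+1}|)}$. On $[-L-1,L+1]$ we have $e^{-Y|v|}\le\tilde g(v)\le1+Y|v|$. Because $\varphi$ decreases in $|v|$, we also have $\lambda(|\cdot|\varphi)\le\lambda(|\cdot|)\lambda(\varphi)$. Together with Jensen's inequality, these bounds give
$$\log\bar\pi_{j+1}(\varphi)=\log\frac{\lambda(\tilde g\varphi)}{\lambda(\tilde g)}\le\log\lambda(\varphi)+2Y\lambda(|\cdot|).$$
Here $y_{j+1}=\eta_{j+1}$ is independent of $\lambda$. Taking expectations,
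$$\mathbb E\log\bar\pi_{j+1}(\varphi)\le\mathbb E\log\bar\pi_j(\varphi)-\log2+C(\mathbb Ex_j+\sigma).$$
The sequence $\mathbb E\log\bar\pi_j(\varphi)$ is bounded below. It is finite at $j=1$, since $M\varphi\le C\sigma^{-1/2}$. Hence $\limsup_j\mathbb Ex_j\ge C^{-1}\log2-\sigma$. ∎

## 6. Conclusions

We have shown that a particle filter with small inflation approximates the Bayesian filter of a deterministic system at all large times, provided the observations are detectable and the signal law satisfies Pesin's formula. The squeezing property lets finitely many inflated directions steer the whole state. It also makes the inflated filter forget its initialization, at a rate that does not depend on the state dimension. The result is unconditional for the Lorenz-63 attractor, and it tolerates surrogate errors that are small compared with the inflation.

Three questions remain. First, our proof gives no rate for the bias as $\sigma\to0$. A rate would require quantitative control of the limits that define $h(\mu)$ and $\chi(\mu)$. Second, we do not know whether an ensemble of size polynomial in $1/\sigma$ suffices. Third, applying Theorem 2.2 to turbulent regimes of the Lorenz-96 and Navier–Stokes equations requires the entropy formula for those regimes, which we have not established.
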